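\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\mst}{\mathsf{MST}}
\newcommand{\wts}{\mathbf{w}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbb{E}}

\title{Constant-Factor Approximation of Euclidean Shallow-Light Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ points in $\mathbb{R}^d$, a source $s$ among them, and $\eps>0$, the \emph{shallow-light tree} problem asks for the lightest tree that preserves all distances from $s$ up to a factor of $1+\eps$. Let $\opt_\eps$ be its weight. Le, Solomon, Than, T\'oth, and Zhang gave bicriteria algorithms for constant $d$. These relax the root-stretch to $1+O(\eps\log\eps^{-1})$, and in the plane they attain weight $O(\opt_\eps\log\eps^{-1})$ with Steiner points and $O(\opt_\eps\log^2\eps^{-1})$ without them. When the stretch is not relaxed, the best known ratio for the Steiner problem was $O(\sqrt{1/\eps})$.

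We give a \emph{true constant-factor approximation} for the Steiner problem: the root-stretch is at most $1+\eps$ and the weight is $O(\opt_\eps)$. Without Steiner points, we obtain root-stretch $1+O(\eps)$ and weight $O(\opt_\eps)$. All constants are independent of the dimension. Both algorithms are deterministic and run in time polynomial in $n$, $d$, and $1/\eps$, and in time $O(n\log n+n\cdot\poly(\eps^{-1}))$ for fixed $d$. We also show that in unbounded dimension, the non-Steiner problem with unrelaxed stretch is NP-hard to approximate within a factor of $\Omega(\log n)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be an edge-weighted graph with a source $s$. A spanning tree $T$ has \emph{root-stretch} $\alpha$ if $d_T(s,v)\le\alpha\cdot d_G(s,v)$ for all vertices $v$; such a tree is an \emph{$\alpha$-shallow tree} ($\alpha$-ST). Its \emph{lightness} is its weight $\wts(T)$ divided by the weight of a minimum spanning tree ($\mst$). \emph{Shallow-light trees} (SLTs) keep both quantities small. Awerbuch, Baratz, and Peleg~\cite{ABP90} and Khuller, Raghavachari, and Young~\cite{KRY95} showed that root-stretch $1+\eps$ is always compatible with lightness $O(1/\eps)$.

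\smallskip\noindent\textbf{Euclidean spaces.}
For a finite set $P\subset\mathbb{R}^d$, the graph $G$ is the complete Euclidean graph on $P$. A \emph{Steiner} ST may have additional vertices anywhere in $\mathbb{R}^d$, and its stretch is measured only at the points of $P$. The worst-case lightness is $\Theta(1/\eps)$ without Steiner points~\cite{ES15} and $\Theta(\sqrt{1/\eps})$ with them. The latter bound is due to Solomon~\cite{Sol15} in the plane, and to Frost, Kokado, and T\'oth~\cite{FKT26} in arbitrary dimension.

\smallskip\noindent\textbf{Approximation algorithms and hardness.}
A given instance may admit a tree far lighter than these bounds suggest. Write $\opt_\eps$ for the minimum weight of a $(1+\eps)$-ST, Steiner or non-Steiner according to context. The non-Steiner problem is NP-hard in the plane~\cite{CL13}. Le, Solomon, Than, T\'oth, and Zhang~\cite{LSTTZ} gave the first algorithms that compete with $\opt_\eps$. They are bicriteria algorithms for constant $d$, and to our knowledge their guarantees have not been improved. The table compares the known results with ours.

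\begin{center}
\begin{tabular}{lllll}
\hline
Setting & Root-stretch & Weight$/\opt_\eps$ & Dimension & Reference\\
\hline
Steiner & $1+\eps$ & $O(\sqrt{1/\eps})$ & any & \cite{Sol15,FKT26}\\
 & $1+O(\eps\log\eps^{-1})$ & $O(\log\eps^{-1})$ & constant & \cite{LSTTZ}\\
 & $1+\eps$ & $O(1)$ & any & Theorem~\ref{thm:Steiner}\\
\hline
non-Steiner & $1+\eps$ & $O(1/\eps)$ & any & \cite{ABP90,KRY95}\\
 & $1+O(\eps\log\eps^{-1})$ & $O(\log^2\eps^{-1})$ & $2$ & \cite{LSTTZ}\\
 & $1+O(\eps\log\eps^{-1})$ & $O(\log^3\eps^{-1})$ & constant & \cite{LSTTZ}\\
 & $1+O(\eps)$ & $O(1)$ & any & Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\end{center}

\subsection{Our Contribution}

With Steiner points, we lose nothing in the stretch and only an absolute constant in the weight.

\begin{theorem}\label{thm:Steiner}
There is a deterministic algorithm that, given $\eps>0$ and a set $P$ of $n$ points in $\mathbb{R}^d$ with a source $s\in P$, returns a Steiner $(1+\eps)$-ST of weight $O(\opt_\eps)$, where $\opt_\eps$ refers to Steiner trees. It runs in time polynomial in $n$, $d$, and $1/\eps$. For fixed $d$, the time can be reduced to $O(n\log n+n\cdot\poly(\eps^{-1}))$.
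\end{theorem}

Without Steiner points, all logarithmic losses of~\cite{LSTTZ} disappear as well.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given the same input, returns a non-Steiner $(1+O(\eps))$-ST of weight $O(\opt_\eps)$, where $\opt_\eps$ refers to non-Steiner trees. It runs in time polynomial in $n$, $d$, and $\log\eps^{-1}$. For fixed $d$, there is an implementation in $O(n\log n+n\cdot\poly(\eps^{-1}))$ time.
\end{theorem}

The constants in the stretch and weight bounds do not depend on $n$, $d$, or $\eps$; we have not tried to optimize them. In this generality, the stretch in Theorem~\ref{thm:main} has to be relaxed.

\begin{theorem}\label{thm:LB}
There is a constant $c>0$ such that, when $d$ is part of the input, it is NP-hard to approximate the minimum weight of a non-Steiner $(1+\eps)$-ST within a factor of $c\log n$, even if $1/\eps$ is polynomial in $n$.
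\end{theorem}

The algorithms of~\cite{LSTTZ} remain faster. Except in the non-Steiner case with $d\ge3$, their running time depends polylogarithmically on $1/\eps$, whereas our bound for fixed $d$ depends on it polynomially. We also leave open whether the non-Steiner problem in the plane has a constant-factor approximation with stretch $1+\eps$.

\subsection{Related Work}

In subsequent work, Le et al.~\cite{LSTTZ2} lowered the leading constant in the worst-case lightness $O(1/\eps)$ of Euclidean SLTs. That result concerns existential bounds, and the approximation ratio it implies is still of order $1/\eps$.

The \emph{cost-distance} problem~\cite{MMP08,FHS23} minimizes the weight of a tree plus a weighted sum of root distances. It is the Lagrangian relaxation of our problem, and it appears in our analysis. The known approximation algorithms for it do not help directly, since a constant-factor error in a root distance is much larger than the permitted additive error.

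Several of our tools have precedents. Routing a point through geometrically spaced intermediate points goes back to~\cite{Sol15,LSTTZ}, and Lemma~\ref{lem:shell} is a coarse version of the tile reduction in~\cite{LSTTZ}. Lemma~\ref{lem:mark} is the breakpoint technique of~\cite{ABP90}. Our linear program is the standard flow relaxation, as used for cost-distance in~\cite{CKN01}. Filtering and greedy clustering by disjoint supports come from facility location~\cite{LV92,STA97}. The nested clusters in Lemma~\ref{lem:packing} resemble the cores of Schul~\cite{Sch07}. Steiner points on planar cones with apex $s$ are also used in~\cite{FKT26}.

\subsection{Technical Overview}

Call the excess of a path's length over the straight-line distance to $s$ its \emph{slack}. A point $p$ may incur slack $\eps\cdot d(p,s)$, and its path traverses $\Theta(\log\eps^{-1})$ distance scales. The algorithms of~\cite{LSTTZ} spend the whole slack allowance at every scale, and they charge the optimum once per scale. These are two sources of their logarithmic factors.

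To remove the first, we let a linear program divide the allowance among the scales. A Hardy-type inequality (Lemma~\ref{lem:hardy}) shows that the deviations of a path from the segment $ps$, measured at all scales, add up to a constant times its slack. Hence $p$ can afford to switch between fractional paths at every scale.

To remove the second, edges bought for one scale must also serve the others. We turn the fractional paths into \emph{requests} and serve them in order of accumulated slack, reusing existing vertices when possible. At \emph{dense} scales we buy short pieces of fractional paths. Those bought across any one sphere centered at $s$ can be charged to the fractional capacity crossing that sphere, whatever their scales. At \emph{sparse} scales the fractional paths jump along long edges, and we route the jumps through a forest of shared hubs. This rounding (Section~\ref{sec:round}) loses a constant factor in both slack and weight, and it gives Theorem~\ref{thm:main}.

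With Steiner points, the lost slack can be recovered (Section~\ref{sec:Steiner}). We show that in an optimal cost-distance tree, the total weighted slack is at most a constant times the weight. By duality, the optimum over random trees grows by only a constant factor when $\eps$ is halved. We can therefore start the rounding from a smaller value of $\eps$.

\section{Preliminaries}

We use the real RAM model and place $s$ at the origin. A \emph{power of two} may have a negative exponent. We assume that $\eps$ is below a small absolute constant $\eps_0$. This is no loss: for larger $\eps$ we run the algorithms with $\eps_0$, since $\opt_{\eps_0}=O(\wts(\mst(P)))$ by~\cite{KRY95}, and $\wts(\mst(P))\le2\opt_\eps$ in both settings.

\paragraph{Depth, slack, and angles.}
The \emph{depth} of $v$ relative to $u$, and the \emph{slack} of the directed edge $(u,v)$, are
\[
t_u(v)=|u|-|v|,\qquad \sigma(u,v)=|u-v|-t_u(v).
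\]
Slack satisfies the triangle inequality, and $\max\{0,2(|v|-|u|)\}\le\sigma(u,v)\le2|u-v|$. The slack of a path is the sum over its edges; for a $ps$-path it equals the length minus $|p|$. For a geometric graph $G$, put $\sigma_G(v)=d_G(v,s)-|v|$, which is $\infty$ if $v$ is not connected to $s$. Thus root-stretch $1+\eps$ means $\sigma_G(p)\le\eps|p|$ for all $p\in P$.

For $u,v\ne s$, let $\rho(u,v)=\bigl|u/|u|-v/|v|\bigr|$; this is a pseudometric. With $t=t_u(v)$ and $\sigma=\sigma(u,v)$, the law of cosines gives
\begin{equation}\label{eq:cos}
|u||v|\,\rho(u,v)^2=|u-v|^2-t^2=\sigma(2t+\sigma).
\end{equation}
Consequently,
\begin{equation}\label{eq:angle}
\rho(u,v)^2\le\frac{2\sigma\,|u-v|}{|u||v|},\qquad\text{and}\qquad
\sigma\le\frac{|u||v|\,\rho(u,v)^2}{2t}\quad\text{if }t>0.
\end{equation}

\begin{lemma}\label{lem:hop}
If $t_p(u)\le t_p(v)/2$, then $\sigma(u,v)\le12\,(\sigma(p,u)+\sigma(p,v))$.
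\end{lemma}
\begin{proof}
Assume $v\ne s$, as $\sigma(u,s)=0$. Let $t=t_p(v)$, $a=\sigma(p,u)$, and $b=\sigma(p,v)$. If $t\le a+b$, then $|u-v|\le|u-p|+|p-v|$ gives $\sigma(u,v)\le2t_p(u)+a+b\le2(a+b)$.

Otherwise $a,b<t\le|p|$. Hence $|p-u|\le\frac32t$, $|p-v|\le2t$, $|u|\le\frac32|p|$, $|v|\le|p|$, and $t_u(v)\ge t/2$. Both parts of~\eqref{eq:angle} yield
\[
\sigma(u,v)\le\frac{2|u||v|}{t}\bigl(\rho(p,u)^2+\rho(p,v)^2\bigr)\le\frac2t(3at+6bt).\qedhere
\]
\end{proof}

\paragraph{Levels.}
Fix $p\ne s$. Let $\ell_0$ be the least power of two that is at least $3\eps|p|$, and let $\ell_i=2^i\ell_0$. Let $k$ be the largest index with $\ell_k\le|p|/8$; then $2\le k=O(\log\eps^{-1})$. The \emph{level} of a point $v$ is the least $i\ge0$ with $t_p(v)\le\ell_i$.

A $ps$-path is \emph{short} if its slack is at most $\ell_0$. Every vertex $v$ of a short path has $\sigma(p,v)\le\ell_0$, and no later vertex has depth below $t_p(v)-\ell_0/2$.

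\begin{lemma}\label{lem:hardy}
For a short path $\gamma$, let $b_i(\gamma)$ be the maximum of $\sigma(p,v)$ over its vertices of level $i$, or $0$ if there are none. Then $\sum_{i=0}^{k+1}b_i(\gamma)=O(\ell_0)$.
\end{lemma}
\begin{proof}
We have $b_0\le\ell_0$. Let $v$ have level $i\in[1,k+1]$. For an edge $e$ of $\gamma$, let $\lambda(e)$ be the length of $\gamma$ up to the head of $e$. Each edge before $v$ has $\lambda(e)\le2\ell_i$, and its endpoints have norm at least $|p|/2$. Summing over these edges, \eqref{eq:angle} and Cauchy--Schwarz give
\[
\sigma(p,v)\le\frac{|p|^2\rho(p,v)^2}{\ell_i}
\le\frac8{\ell_i}\Bigl(\sum_e\sqrt{\sigma(e)|e|}\Bigr)^2
\le\frac8{\ell_i}\Bigl(\sum_e\frac{|e|}{\sqrt{\lambda(e)}}\Bigr)\Bigl(\sum_e\sigma(e)\sqrt{\lambda(e)}\Bigr).
\]
The first sum on the right is at most $\int_0^{2\ell_i}x^{-1/2}\,dx=O(\sqrt{\ell_i})$. Hence
\[
b_i=O\Bigl(\sum_{e:\,\lambda(e)\le2\ell_i}\sigma(e)\sqrt{\lambda(e)/\ell_i}\Bigr).
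\]
When we sum over $i$, the coefficients of each $\sigma(e)$ form a geometric series with sum $O(1)$.
\end{proof}

\section{Reduction to a Linear Program}

\subsection{Marked Points and Shells}

\begin{lemma}\label{lem:mark}
From an $O(1)$-approximate MST of $P$, one can compute in linear time a path $H$ through $P$ and a set $N\subseteq P\setminus\{s\}$ of \emph{marked} points such that $\sum_{p\in N}\eps|p|\le\wts(H)=O(\wts(\mst(P)))$ and the following holds. If a graph $G$ has $\sigma_G(p)\le C\eps|p|$ for all $p\in N$, then $\sigma_{G\cup H}(p)\le(2C+2)\eps|p|$ for all $p\in P$.
\end{lemma}
\begin{proof}
Let $H$ visit the points in depth-first order from $s$. Walk along $H$, and mark $p$ if its distance along $H$ from the last marked point (initially $s$) exceeds $\eps|p|$. This gives the bound on the sum. An unmarked point $p$ reaches some $p'\in N\cup\{s\}$ with slack at most $2\eps|p|$, and $|p'|\le2|p|$.
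\end{proof}

The $i$th \emph{shell} of $P$ is $P_i=\{p\in P:2^i\le|p|<2^{i+1}\}$.

\begin{lemma}\label{lem:shell}
Let $T$ be a (Steiner) $(1+\eps)$-ST for $P$, and let $N_i\subseteq P_i$ for all $i$. There are trees $T_i$ with $\sum_i\wts(T_i)=O(\wts(T))$ such that $T_i$ contains $N_i\cup\{s\}$, has at most $2|N_i|$ edges, and satisfies $\sigma_{T_i}(p)\le\eps|p|$ for $p\in N_i$. Apart from $s$, the vertices of $T_i$ are vertices of $T$ with norm in $[2^{i-1},2^{i+2}]$.
\end{lemma}
\begin{proof}
Follow the path in $T$ from each $p\in N_i$ until the next vertex has norm less than $2^{i-1}$. Call the current vertex an \emph{exit}, and join it directly to $s$. This yields a tree with the required norms, and no path becomes longer. Each edge of $T$ is retained for $O(1)$ values of $i$.

Points with different exits have edge-disjoint paths in $T$, up to and including the edges that leave the exits. Each such path has length at least $2^{i-1}$ inside the annulus $2^{i-1}\le|x|\le2^i$. So the part of $T$ in this annulus pays for the new edges. Finally, shortcut every vertex outside $N_i\cup\{s\}$ that has only one child.
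\end{proof}

\subsection{The Relaxation}

Let $X\supseteq P$ be a finite set of permitted vertices. The following program has a capacity $z_e$ for each ordered pair $e$ of distinct points of $X$:
\[
\begin{array}{lll}
\text{minimize}&\sum_e|e|\,z_e\\[2pt]
\text{subject to}&f^p\text{ is a unit flow from $p$ to $s$, with }0\le f^p_e\le z_e&\text{for all }p\in P\setminus\{s\},\\[2pt]
&\sum_e\sigma(e)f^p_e\le\eps|p|&\text{for all }p\in P\setminus\{s\}.
\end{array}
\]
Denote its optimum by $\LP(X,P,\eps)$. Suppose that $T$ is a random tree with $P\subseteq V(T)\subseteq X$ and $\E\,\sigma_T(p)\le\eps|p|$ for all $p$. Directing its edges towards $s$ and averaging shows that $\LP(X,P,\eps)\le\E\,\wts(T)$. We prove the following converse in Section~\ref{sec:round}.

\begin{theorem}\label{thm:round}
There is an absolute constant $C_0\ge1$ with the following property. Suppose that $\max_{x\in X}|x|\le4\max_{p\in P}|p|$. In time $\poly(|X|,d,\log\eps^{-1})$, one can compute a tree $T$ with $P\subseteq V(T)\subseteq X$, with $\sigma_T(p)\le C_0\eps|p|$ for all $p\in P$, and with
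\[
\wts(T)=O\bigl(\LP(X,P,\eps)+\wts(\mst(P))\bigr).
\]
\end{theorem}

Taking $X=P$ proves Theorem~\ref{thm:main}, apart from the time bound for fixed $d$.

\section{Steiner Shallow Trees for Points in a Shell}\label{sec:Steiner}

In this section we derive Theorem~\ref{thm:Steiner} from Theorem~\ref{thm:round}. By Lemma~\ref{lem:shell} with $N_i=P_i$, we may solve the problem in each shell and take a shortest-path tree of the union. After scaling, assume that $1\le|p|<2$ for all $p\in P\setminus\{s\}$.

Let $\mathcal T$ be the family of trees on $P$ and at most $n$ Steiner points of norm at most $2$, where points may coincide. Any Steiner tree can be turned into a member of $\mathcal T$ without increasing its weight or any root distance. To do so, delete Steiner leaves, shortcut Steiner points of degree two, and project onto the ball of radius $2$. Define
\[
F(\delta)=\min\bigl\{\E\,\wts(T):\ T\text{ is a random member of }\mathcal T,\ \ \E\,\sigma_T(p)\le\delta|p|\text{ for all }p\in P\bigr\}.
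\]
The attainable vectors of expectations form a compact convex set, so the minimum is attained by a distribution of finite support. Clearly $F(\eps)\le\opt_\eps$.

\subsection{Reducing the Slack}

\begin{lemma}\label{lem:balance}
There is an absolute constant $C_1$ such that the following holds for all weights $\mu_p\ge0$. If $T$ minimizes $\wts(T)+\sum_p\mu_p\sigma_T(p)$ over all Steiner trees, then $\sum_p\mu_p\sigma_T(p)\le C_1\wts(T)$.
\end{lemma}
\begin{proof}
Regard $T$ as a continuous metric tree. For $u\in T$, let $m(u)$ be the sum of $\mu_p$ over the points $p$ whose path to $s$ contains $u$. Let $v$ lie on the path from $u$ to $s$. We could cut $T$ just after $u$ and add the segment $uv$, so optimality implies
\begin{equation}\label{eq:chord}
m(u)\bigl(d_T(u,v)-|u-v|\bigr)\le|u-v|\le d_T(u,v).
\end{equation}

Fix $p\ne s$ with $\mu_p>0$, and parametrize its path by arc length as $\gamma:[0,\Lambda]\to\mathbb{R}^d$. The function $m(\gamma(x))$ is positive and nondecreasing. For $i\ge0$, let $I_i=[2^{-i-1}\Lambda,2^{-i}\Lambda]$ and $J_i=I_i\cup I_{i+1}$. Let $n_i$ be a unit vector along the chord of $\gamma|_{J_i}$, and let $y_i$ be $|J_i|$ minus the length of this chord. Then $\int_{J_i}|\gamma'-n_i|^2=2y_i$. By~\eqref{eq:chord}, monotonicity, and $|J_i|=6|I_{i+2}|$,
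\[
y_i\le6\int_{I_{i+2}}\frac{dx}{m(\gamma(x))}.
\]
Since $J_j\cap J_{j+1}=I_{j+1}$, we have $|I_{j+1}|\,|n_j-n_{j+1}|^2\le4(y_j+y_{j+1})$. Cauchy--Schwarz gives
\[
|I_i|\,|n_i-n_0|^2=O\Bigl(|I_i|\sum_{j<i}2^{(i-j)/2}|n_j-n_{j+1}|^2\Bigr)=O\Bigl(\sum_{j<i}2^{(j-i)/2}(y_j+y_{j+1})\Bigr).
\]
Therefore
\[
\sigma_T(p)\le\frac12\int_0^\Lambda|\gamma'-n_0|^2\le\sum_i\bigl(2y_i+|I_i|\,|n_i-n_0|^2\bigr)=O\Bigl(\sum_iy_i\Bigr)=O\Bigl(\int_0^\Lambda\frac{dx}{m(\gamma(x))}\Bigr).
\]
Multiply by $\mu_p$ and sum over $p$. At each point $u\in T$ with $m(u)>0$, the integrands add up to $m(u)/m(u)=1$. So the total is $O(\wts(T))$.
\end{proof}

\begin{lemma}\label{lem:halve}
For every constant $c\ge1$, we have $F(\eps/c)=O(F(\eps))$.
\end{lemma}
\begin{proof}
Fix $\delta>0$. The star centered at $s$ has zero slack, so strong Lagrangian duality applies to $F(\delta)$. There are multipliers $\mu_p\ge0$ such that, with $M=\sum_p\mu_p|p|$,
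\[
F(\delta)=\min_{T\in\mathcal T}\Bigl(\wts(T)+\sum_p\mu_p\sigma_T(p)\Bigr)-\delta M.
\]
By complementary slackness, an optimal random tree is supported on minimizers of this expression and satisfies $\E\sum_p\mu_p\sigma_T(p)=\delta M$. Lemma~\ref{lem:balance} gives $\delta M\le C_1F(\delta)$.

Let $\delta'=(1+\frac1{2C_1})\delta$. Weak duality with the same multipliers gives
\[
F(\delta')\ge F(\delta)-(\delta'-\delta)M\ge F(\delta)/2.
\]
Since $F$ is nonincreasing, $O(\log(2c))$ applications of this inequality prove the lemma.
\end{proof}

\subsection{Choosing the Steiner Points}

A grid would have size exponential in $d$. Instead we use only planes spanned by $s$ and two input points. We need a theorem of Gupta~\cite{Gup01}: for every edge-weighted tree $S$ and every set $Y$ of its vertices, there is an edge-weighted tree $S^*$ on $Y$ with $d_S\le d_{S^*}\le8d_S$ on $Y\times Y$.

\begin{lemma}\label{lem:candidates}
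For $0<\eta\le1$, one can compute a set $X\supseteq P$ of $\poly(n/\eta)$ points of norm at most $2$ with the following property. For each $T\in\mathcal T$, there is a tree $T'$ with $P\subseteq V(T')\subseteq X$, $\wts(T')=O(\wts(T))$, and $\sigma_{T'}(p)\le O(\sigma_T(p))+\eta|p|$ for all $p\in P$.
\end{lemma}
\begin{proof}
For each pair $p,p'\in P\setminus\{s\}$, possibly equal, fix a shortest arc between their directions on the unit sphere. Let $\xi=\eta/(12n)$. The set $X$ consists of $P$ and all points $Ry$, where $R\in[0,2]$ is a multiple of $\xi$ and $y$ belongs to a $\xi$-net of one of the arcs.

We may assume that $T$ has no Steiner leaf and no Steiner point at the origin. Let $S$ be a component of $T-s$. Give each edge the angle between its endpoints as its length, and contract edges of length zero. Apply Gupta's theorem to the input points in $S$, and view $S^*$ as a continuous metric tree.

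The identity on these points extends, one vertex at a time, to an $8$-Lipschitz map $\psi:V(S)\to S^*$. Indeed, for a new vertex $v$, consider the balls of radius $8d_S(u,v)$ around the images $\psi(u)$ already defined. They intersect pairwise, and pairwise intersecting subtrees have a common point. Next, map each edge $pp'$ of $S^*$ onto its arc at constant speed. This map is $1$-Lipschitz, because the angle between $p$ and $p'$ is at most $d_S(p,p')\le d_{S^*}(p,p')$.

Rotate each vertex of $S$ to the direction given by the composition of the two maps, keeping its norm. Input points stay fixed, and edges incident to $s$ keep their length and slack. On any other edge $(u,v)$, the quantity $B=|u||v|\rho(u,v)^2$ grows by a factor of at most $(4\pi)^2$. By~\eqref{eq:cos}, the length and slack of the edge are $\sqrt{t^2+B}$ and $\sqrt{t^2+B}-t$. Both are nonnegative, increasing, concave functions of $B$, so they too grow by a factor of at most $(4\pi)^2$.

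Finally, move each Steiner point by at most $3\xi$ to a point of $X$. There are at most $2n$ edges, so the weight and each root distance grow by at most $12n\xi=\eta$. Let $T'$ be a shortest-path tree of the resulting graph.
\end{proof}

\begin{theorem}\label{thm:strong}
For every constant $c\ge1$, a Steiner $(1+\eps/c)$-ST of weight $O(\opt_\eps)$ can be computed in time $\poly(n,d,\eps^{-1})$.
\end{theorem}
\begin{proof}
Let $\delta=\eps/(cC_0)$, and take $X$ from Lemma~\ref{lem:candidates} with $\eta=\delta/2$. Apply that lemma to the optimal random tree for $F(\delta/c')$, where $c'$ is a large absolute constant. The result is a random tree on $X$ with expected slack at most $\delta|p|$ at every $p$. By Lemma~\ref{lem:halve},
\[
\LP(X,P,\delta)=O(F(\delta/c'))=O(F(\eps))=O(\opt_\eps).
\]
The algorithm computes $X$ and applies Theorem~\ref{thm:round} with parameter $\delta$.
\end{proof}

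The case $c=1$ is Theorem~\ref{thm:Steiner}, apart from the time bound for fixed $d$. The case $c=2$ shows that $\opt_{\eps/2}=O(\opt_\eps)$ for Steiner trees on any point set.

\section{Shallow Trees from Fractional Solutions}\label{sec:round}

This section proves Theorem~\ref{thm:round}. Let $H$ and $N$ be as in Lemma~\ref{lem:mark}.

We first give the linear program small coefficients. Round each $\sigma(e)/(\eps|p|)$ down to a multiple of $1/|X|$ and cap it at $3$. Round each $|e|$ down to a multiple of $|X|^{-2}\max_{x\in X}|x|$. An optimal solution with $z\le1$ can now be found in polynomial time, and its true cost is
\[
Z:=\sum_e|e|z_e\le\LP(X,P,\eps)+4\wts(\mst(P)).
\]
For $p\in N$, decompose $f^p$ into simple paths and discard cycles. By Markov's inequality, the paths whose rounded coefficients sum to at most $2$ carry at least half of the flow. They have slack at most $3\eps|p|$, so they are short. Conditioning on them gives a random short path $\gamma$ from $p$ with
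\begin{equation}\label{eq:cap}
\Pr[e\in\gamma]\le2z_e\qquad\text{for every }e.
\end{equation}
It suffices to build a graph $G$ on $X$ with $\sigma_G(p)=O(\eps|p|)$ for all $p\in N$ and with weight $O(Z+\sum_{p\in N}\eps|p|)$. We then return a shortest-path tree of the component of $s$ in $G\cup H$.

\subsection{Budgets and Requests}

Fix $p\in N$; depths and levels are relative to $p$. Let $e_i(\gamma)$ be the first edge of $\gamma$ whose head has depth greater than $\ell_i$, and let $u_i(\gamma)$ be its tail. We say that $\gamma$ \emph{skips} $i$ if $e_i=e_{i+1}$. In that case $|e_i|\ge\ell_i$. A level $i\in[2,k]$ is \emph{sparse} if it is skipped with probability at least $1/2$, and \emph{dense} otherwise.

If $\gamma$ does not skip $i$, its $i$th \emph{piece} is the subpath from the head of $e_i$ to $u_{i+2}$. The vertices of the piece have depths in $(\ell_i/2,4\ell_i]$. Let $c_i(\gamma)$ be the slack of the piece plus $\sigma(p,v)$, where $v$ is its first vertex. If $\gamma$ skips $i$, let $c_i(\gamma)=0$.

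Set $a_0=a_1=\ell_0$, and define $a_2,\dots,a_k$ in this order.
\begin{itemize}
\item If $i$ is dense, let $a_i=\ell_0/k+4\,\E c_i(\gamma)$. A path is \emph{admissible} for $i$ if it does not skip $i$ and $c_i(\gamma)\le a_i$.
\item If $i$ is sparse, a path is \emph{admissible} for $i$ if it skips $i$ and $\sigma(p,u_i)\le a_g+\dots+a_i$, where $g$ is the level of $u_i$. Let $a_i\ge\ell_0/k$ be minimal such that, conditioned on skipping $i$, the path is admissible with probability at least $1/2$.
\end{itemize}
In both cases, $\gamma$ is admissible with probability at least $1/4$.

\begin{lemma}\label{lem:budget}
$\sum_{i=0}^ka_i=O(\ell_0)$.
\end{lemma}
\begin{proof}
The first vertex of the $i$th piece has level $i+1$, and each edge lies on at most two pieces. So $\sum_ic_i(\gamma)=O(\ell_0)$ by Lemma~\ref{lem:hardy}, which accounts for the dense levels.

Let $i$ be sparse with $a_i>\ell_0/k$. By minimality, with probability at least $1/4$ the path skips $i$ and has $\sigma(p,u_i)\ge a_g+\dots+a_i$. In this event, charge $a_i$ to the vertex $u_i(\gamma)$. Consider a vertex $v$ of level $g$ on a fixed path $\gamma$. If $i$ is the last level that charges $v$, then its total charge is at most $a_g+\dots+a_i\le\sigma(p,v)\le b_g(\gamma)$.

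If $\gamma$ skips $i$, all vertices after $u_i$ have level greater than $i$. Hence distinct charged vertices of $\gamma$ have distinct levels, and the total charge on $\gamma$ is $O(\ell_0)$ by Lemma~\ref{lem:hardy}. Taking expectations completes the proof.
\end{proof}

\paragraph{Requests.}
We now generate a sequence of \emph{requests} for $p$. A request $q$ has a terminal $p_q=p$, a \emph{scale} $\ell_q$, a \emph{budget} $A_q$, and a \emph{reach} $D_q$. Start with $i=k$, and repeat the following while $i\ge2$.

If $i$ is dense, issue a \emph{dense request} with scale $\ell_i$, budget $a_i$, and reach $32\ell_i$. Its pieces are the $i$th pieces of the admissible paths. Continue with level $i-1$.

If $i$ is sparse, sort the admissible paths by nonincreasing level of $u_i$. Cut this list into consecutive blocks $\Gamma_1,\Gamma_2,\dots$, where $\Gamma_j$ has probability $1/(8j^2)$, splitting paths between blocks if necessary. This is possible because $\sum_j1/(8j^2)<1/4$. Let $g_j$ be the largest level of $u_i$ in $\Gamma_j$, and put $S_j=a_{g_j}+\dots+a_i$. Every path in $\Gamma_j$ satisfies $\sigma(p,u_i)\le S_{j+1}$.

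Let $J$ be the least index with $S_{J+1}\le2S_J$. We have $g_1>\dots>g_J$, so $J$ exists and $g_j\le i-j+1$ for $j\le J$. For $j=1,\dots,J$, issue a \emph{sparse request} with
\begin{itemize}\itemsep0pt
\item scale $\ell_{g_j}$, reach $2^{6-j}\ell_i$, and budget $S_{j+1}$ rounded up to a power of two;
\item \emph{class} $(j,\ell_i)$ and \emph{support} $\{e_i(\gamma):\gamma\in\Gamma_j\}$.
\end{itemize}
Then continue with level $g_J-1$.

\begin{lemma}\label{lem:requests}
The requests of $p$ have total budget $O(\ell_0)$, and each has $D_q\ge32\ell_q$. The first request has reach at least $|p|$. Every later request has reach at least $16$ times the scale of its predecessor. The last request has scale at most $\ell_2$.
\end{lemma}
\begin{proof}
At a sparse level, $\sum_{j\le J}S_{j+1}\le4S_J$ by the choice of $J$. The levels $g_J,\dots,i$ that make up $S_J$ are never used again. So the first claim follows from Lemma~\ref{lem:budget}. The others follow from $\ell_k>|p|/16$, $g_j\le i-j+1$, and the stopping rule.
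\end{proof}

In particular, $A_q=O(\ell_q)$ for every request $q$.

\subsection{Hubs for Sparse Requests}

Let $q$ be a sparse request of class $(j,L)$, and let $g=g_j$. Its \emph{hub} $h_q$ is a deepest tail of an edge in its support; it has level $g$. Every such tail $u$ satisfies
\begin{equation}\label{eq:tails}
\sigma(p_q,u)\le A_q\qquad\text{and}\qquad0\le|u|-|h_q|\le2\ell_q.
\end{equation}
We assign to $q$ a type, a subset $U_q$ of its support, and a \emph{width} $\omega_q$, which is a power of two.

\emph{Type I: either $g\le1$, or at least half of the mass of $\Gamma_j$ has its tail at level at most $g-2$.}
Let $U_q$ be the whole support in the first case, and the set of edges with such tails in the second. Let $\omega_q=A_q$. Every tail $u$ of $U_q$ satisfies $\sigma(u,h_q)\le24A_q$. For $g\ge2$ this is Lemma~\ref{lem:hop}. For $g\le1$ it holds because $|u-h_q|\le6\ell_0$ and $A_q\ge\ell_0$.

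\emph{Type II: all other requests.}
Let $U_q$ consist of the edges whose tails have level $g-1$ or $g$. These tails have depth greater than $\ell_q/4$. Let $\omega_q$ be $\sqrt{8A_q\ell_q}/|p_q|$ rounded up to a power of two. By~\eqref{eq:angle}, every tail $u$ of the support has $\rho(p_q,u)\le\omega_q$.

For both types, $U_q$ consists of edges of length at least $L$, and $z(U_q)\ge1/(32j^2)$ by~\eqref{eq:cap}.

\paragraph{The hub forest.}
For each class and type separately, process the requests of all marked points in lexicographic order of $(\omega_q,\ell_q)$. Two of them \emph{conflict} if their sets $U_q$ intersect. Some requests become \emph{leaders} and receive a \emph{price}, as follows.

If $q$ conflicts with no earlier leader, it becomes a root leader with price $\pr(q)=D_q$. Otherwise, among the earlier leaders in conflict with $q$, let $q'$ maximize $|h_{q'}|$.
\begin{itemize}\itemsep0pt
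\item If $|h_q|-|h_{q'}|\le4\ell_q$, then $q$ \emph{follows} $q'$ and is not a leader.
\item Otherwise $q$ is a leader with parent $q'$ and price $\pr(q)=|h_q|-|h_{q'}|$. We add the edge $h_qh_{q'}$ to a graph $G_0$.
\end{itemize}
Every leader has $\pr(q)>4\ell_q$. If a leader $q$ conflicts with any earlier leader $q'$, then~\eqref{eq:tails}, applied to a shared tail, gives
\begin{equation}\label{eq:price}
4\ell_q<\pr(q)\le|h_q|-|h_{q'}|\le2\ell_{q'}<\pr(q')/2.
\end{equation}
In particular, a parent has a larger scale than its child, and therefore at most half its width. Prices at least double from child to parent, and they never exceed the common reach of the class.

\begin{lemma}\label{lem:prices}
The total price of all leaders is $O(Z)$.
\end{lemma}
\begin{proof}
Fix a class $(j,L)$, a type, and a power of two $\lambda\le2^{6-j}L$. By~\eqref{eq:price}, the leaders with price in $(\lambda/2,\lambda]$ have disjoint sets $U_q$. So there are at most $32j^2\sum_{|e|\ge L}z_e$ of them. Summing over $\lambda$ bounds the total price in the class by $O(j^22^{-j}L\sum_{|e|\ge L}z_e)$. Now sum over $j$ and over the powers of two $L$.
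\end{proof}

For a sparse request $q$, let $q_0$ be $q$ itself if it is a leader, and the leader it follows otherwise. Let $q_1,q_2,\dots$ be the ancestors of $q_0$. For $\ell_q\le\lambda\le D_q$, let $q[\lambda]$ be the first member of $q_0,q_1,\dots$ with price at least $\lambda$, and let $h[\lambda]$ be its hub.

\begin{lemma}\label{lem:chain}
We have $t_{p_q}(h[\lambda])\le7\lambda$. Moreover, the walk that goes directly from $p_q$ to $h[\ell_q]$, and then through the hubs of all ancestors of $q[\ell_q]$, has slack $O(A_q)$.
\end{lemma}
\begin{proof}
The hub of $q_0$ has depth at most $5\ell_q$, and the prices before $q[\lambda]$ sum to less than $2\lambda$. This proves the first claim.

\emph{Type I.} If $q$ conflicts with an earlier request $q'$, passing through a shared tail shows that $\sigma(p_q,h_{q'})\le A_q+24A_{q'}\le25A_q$. If $q'$ is the parent of $q$, then $t_{p_q}(h_q)\le\ell_q\le\pr(q)$, and Lemma~\ref{lem:hop} gives $\sigma(h_q,h_{q'})=O(A_q)$. Apply this to $q_0,q_1,\dots$, whose budgets start at no more than $A_q$ and at least halve in each step. The walk $p_q,h_{q_0},h_{q_1},\dots$ thus has slack $O(A_q)$, and shortcutting it does not increase the slack.

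\emph{Type II.} If $q$ conflicts with an earlier request $q'$, a shared tail gives $\rho(p_q,h_{q'})\le3\omega_q$, and hence $\rho(h_q,h_{q'})\le4\omega_q$. Since widths at least halve along the chain, for all $i$ we get
\[
\rho(h_{q_i},h_{q_{i+1}})\le4\cdot2^{-i}\omega_q\qquad\text{and}\qquad\rho(p_q,h_{q_i})\le11\omega_q.
\]
All these hubs are at least as deep as some tail of $U_q$, so they have depth greater than $\ell_q/4$. Recall that $|p_q|^2\omega_q^2=O(A_q\ell_q)$. By~\eqref{eq:angle}, $\sigma(p_q,h[\ell_q])=O(A_q)$ and $\sigma(h_{q_i},h_{q_{i+1}})=O(A_q\ell_q/\pr(q_i))$. From $q[\ell_q]$ on, the prices are at least $\ell_q$ and grow geometrically, so the sum is $O(A_q)$.
\end{proof}

For a leader $q$ we have $q[\ell_q]=q$. So the edge to its parent has length $\pr(q)+O(A_q)=O(\pr(q))$, and $\wts(G_0)=O(Z)$ by Lemma~\ref{lem:prices}.

\subsection{Construction and Root Stretch Analysis}

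Let $K$ be a sufficiently large absolute constant. For a request $q$, let $\Phi_q$ be $2K$ times the total budget of the preceding requests of $p_q$. The \emph{key} of $q$ is $\kappa_q=\Phi_q+KA_q$. Keys increase along the requests of each point.

Start with $G=G_0$ on the vertex set $X$, and serve all requests in nondecreasing order of their keys. The \emph{value} of a vertex $v$ for $p$ is $\sigma_G(v)+12\sigma(p,v)$; it can only decrease over time. Each $p\in N$ keeps a vertex called its \emph{port}, initially $s$. We maintain the following invariant.
\begin{quote}
After $q$ is served, the port of $p_q$ has depth at most $16\ell_q$ and value at most $\kappa_q+KA_q$.
\end{quote}
Suppose that we are about to serve a request $q$ of $p$, and let $y$ be the current port. By the invariant and Lemma~\ref{lem:requests}, $y$ has depth $t\le D_q$ and value at most $\Phi_q=O(\ell_0)$. In particular, $|p-y|\le t+O(\ell_0)$. If $u$ has depth at most $t/2$, then by Lemma~\ref{lem:hop}, adding the edge $uy$ ensures that
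\begin{equation}\label{eq:attach}
\sigma_G(u)\le\Phi_q+12\sigma(p,u).
\end{equation}

\paragraph{Serving a sparse request.}
If $t\le16\ell_q$, keep the port. Otherwise let $\lambda=t/16$. By Lemma~\ref{lem:chain}, $h[\lambda]$ has depth at most $t/2$, and $\sigma(p,h[\lambda])=O(A_q)$. Unless the leader $q[\lambda]$ is already \emph{linked}, add the edge from $h[\lambda]$ to $y$ and declare $q[\lambda]$ linked. This edge has length $O(t)=O(\pr(q[\lambda]))$.

By~\eqref{eq:attach}, a newly linked hub has $\sigma_G(h[\lambda])\le\kappa_q$. A hub linked earlier satisfies the same bound, since earlier keys are no larger. The new port is $h[\ell_q]$. By Lemma~\ref{lem:chain}, it has depth at most $7\ell_q$ and value at most $\kappa_q+O(A_q)$, so the invariant holds.

\paragraph{Serving a dense request.}
If some vertex has depth at most $8\ell_q$ and value at most $\kappa_q+KA_q$, make it the port. Otherwise we say that $q$ is \emph{executed}; in this case $t>8\ell_q$. Choose two pieces of $q$, as specified in Section~\ref{sec:weight}. Add them to $G$ and join their last vertices to $y$. This adds weight $O(\ell_q)$. By admissibility and~\eqref{eq:attach}, every vertex $v$ of the two pieces satisfies
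\begin{equation}\label{eq:piece}
\sigma(p,v)\le A_q\qquad\text{and}\qquad\sigma_G(v)\le\Phi_q+13A_q.
\end{equation}
Any such vertex can serve as the new port.

\paragraph{The last edge.}
After all requests are served, join each $p\in N$ to its port. By Lemma~\ref{lem:requests}, the port has depth at most $16\ell_2$ and value $O(\ell_0)$. Hence the edge has length $O(\eps|p|)$, and $\sigma_G(p)=O(\eps|p|)$, as required.

\subsection{Weight Analysis}\label{sec:weight}

The graph $G_0$ and the linking edges weigh $O(Z)$ by Lemma~\ref{lem:prices}, and the last edges weigh $O(\sum_{p\in N}\eps|p|)$. It remains to choose the pieces so that the scales of the executed requests sum to $O(Z)$.

For a dense request $q$, define
\[
I_q=(|p_q|-4\ell_q,\ |p_q|-2\ell_q),\qquad\theta_q=|p_q|-\ell_q/2,\qquad r_q=\sqrt{20A_q\ell_q}\,/\,|p_q|.
\]
Its \emph{box} is $Q_q=\{v\ne s:|v|\le\theta_q,\ \rho(p_q,v)\le r_q\}$. Define $2Q_q$ in the same way, with $2r_q$ in place of $r_q$ and the same $\theta_q$. By~\eqref{eq:angle}, all vertices of all pieces of $q$ lie in $Q_q$.

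Let $R\in I_q$. The \emph{crossing edge} of an admissible path is its first edge whose head has norm less than $R$. The tail of this edge lies on the piece and has norm at least $R$. Let $\nu_q^R$ be the distribution of the crossing edge, conditioned on admissibility. By~\eqref{eq:cap}, $\nu_q^R(e)\le8z_e$. We say that an edge lies in a box if its tail does.

Consider two admissible paths whose crossing edges have tails $v_1$ and $v_2$. The pair is \emph{good at $R$} if the following conditions hold.
\begin{enumerate}[(G1)]\itemsep0pt
\item The edges whose tails have norm at least $|v_1|$ have $\nu_q^R$-mass at least $0.9$.
\item Every dense request $q'$ with $\nu_q^R(2Q_{q'})>0.8$ satisfies $|v_2|\le\theta_{q'}$ and $\rho(p_{q'},v_2)\le6r_{q'}$.
\end{enumerate}

\begin{lemma}\label{lem:good}
Some pair is good on a subset of $I_q$ of measure at least $0.06\,|I_q|$.
\end{lemma}
\begin{proof}
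Fix $R$ and sample two admissible paths independently. Condition (G1) holds with probability at least $0.1$.

Among the boxes $2Q_{q'}$ of mass greater than $0.8$, if there are any, let $B_1$ minimize $r_{q'}$ and let $B_2$ minimize $\theta_{q'}$. With probability at least $0.6$, we have $v_2\in B_1\cap B_2$. Every box of mass greater than $0.8$ intersects $B_1$, so (G2) then follows from the triangle inequality. The pair is therefore good with probability at least $0.06$. Now average over $R$.
\end{proof}

When $q$ is executed, the algorithm adds the pieces of such a pair. The next lemma shows that these pieces prevent the execution of nearby later requests.

\begin{lemma}\label{lem:block}
Suppose that $q$ is executed before $q'$, and that $R\in I_q\cap I_{q'}$. Let $v$ be a vertex of a piece added for $q$, with $R\le|v|\le\theta_{q'}$. Then
\begin{enumerate}[(a)]\itemsep0pt
\item $\rho(p_{q'},v)>10r_{q'}$; and
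\item if $\theta_q\le\theta_{q'}$, then $\rho(p_{q'},v)>10(r_q+r_{q'})$.
\end{enumerate}
\end{lemma}
\begin{proof}
The depth of $v$ relative to $p_{q'}$ lies in $[\ell_{q'}/2,4\ell_{q'}]$. So~\eqref{eq:angle} gives
\[
\sigma(p_{q'},v)\le|p_{q'}|^2\rho(p_{q'},v)^2/\ell_{q'}.
\]
We have $|p_{q'}|^2r_{q'}^2/\ell_{q'}=20A_{q'}$. If $\theta_q\le\theta_{q'}$, then $\frac32\ell_q<\theta_q-R\le\theta_{q'}-R<\frac72\ell_{q'}$. Together with $|p_{q'}|\le2R\le2|p_q|$, this gives $|p_{q'}|^2r_q^2/\ell_{q'}=O(A_q)$.

Hence, if (a) or (b) fails, then $\sigma(p_{q'},v)=O(A_q+A_{q'})$, with a constant that does not depend on $K$. By~\eqref{eq:piece}, for large $K$ the value of $v$ for $p_{q'}$ is at most
\[
\Phi_q+O(A_q+A_{q'})\le\kappa_q+KA_{q'}\le\kappa_{q'}+KA_{q'}.
\]
Then $q'$ would not have been executed.
\end{proof}

Let $z(R)$ be the total capacity of the edges $(u,v)$ with $|u|\ge R>|v|$. Note that $\int_0^\infty z(R)\,dR\le Z$.

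\begin{lemma}\label{lem:packing}
For every $R$, at most $160\,z(R)$ executed requests $q$ have $R\in I_q$ and a chosen pair that is good at $R$.
\end{lemma}
\begin{proof}
Consider only these requests, in their order of execution. For each of them, let $M_q$ be the set of edges in the support of $\nu_q^R$ whose tails have norm at least $|v_1|$, where $v_1$ comes from the pair chosen for $q$. By (G1), $\nu_q^R(M_q)\ge0.9$. Say that $q$ \emph{meets} a later request $q'$ if some edge of $M_q$ lies in $Q_{q'}$.

Build a forest by inserting the requests from last to first. When $q$ is inserted, it becomes the parent of each current root whose tree contains a request that $q$ meets. Thus every request that $q$ meets is a descendant of $q$.

We claim that $2Q_{q'}\subseteq2Q_q$ whenever $q'$ is a child of $q$. By induction, the boxes of all requests in the subtree of $q'$ are contained in $2Q_{q'}$. So some edge of $M_q$ has its tail $u$ in $2Q_{q'}$. The vertex $v_1$ chosen for $q$ then satisfies
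\[
R\le|v_1|\le|u|\le\theta_{q'}\qquad\text{and}\qquad\rho(p_{q'},v_1)\le2r_{q'}+2r_q.
\]
Lemma~\ref{lem:block}(b) forces $\theta_{q'}<\theta_q$, and Lemma~\ref{lem:block}(a) forces $r_q>4r_{q'}$. For every $v\in2Q_{q'}$ we get $\rho(p_q,v)\le\rho(p_q,u)+\rho(u,v)\le r_q+4r_{q'}\le2r_q$. This proves the claim.

Now let $q$ have at most one child. If $q$ is a leaf, put $M'_q=M_q$. If it has a child $q'$, obtain $M'_q$ from $M_q$ by deleting the edges that lie in $2Q_{q'}$. By (G2) and Lemma~\ref{lem:block}(a), $\nu_q^R(2Q_{q'})\le0.8$. In both cases $\nu_q^R(M'_q)\ge0.1$, and so $z(M'_q)\ge1/80$.

By the claim, no edge of $M'_q$ lies in the box of a later request. The sets $M'_q$ are therefore pairwise disjoint, and all their edges contribute to $z(R)$. So at most $80\,z(R)$ requests have at most one child. In any forest, at least half of the nodes have this property.
\end{proof}

Integrating over $R$ and using Lemma~\ref{lem:good} gives
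\[
0.06\sum_{q\text{ executed}}2\ell_q\le160\int_0^\infty z(R)\,dR\le160\,Z.
\]
Hence the executed requests add weight $O(Z)$.

\paragraph{Running time.}
Each flow decomposes into at most $|X|^2$ paths, and each marked point issues $O(\log\eps^{-1})$ requests. Whether a pair is good changes only when $R$ passes the norm of a point of $X$, so the pair in Lemma~\ref{lem:good} can be found by enumeration. All other steps are sorting, scanning, and shortest-path computations. This completes the proof of Theorem~\ref{thm:round}.\qed

\section{Faster Algorithms in Fixed Dimension}

We now prove the remaining time bounds in Theorems~\ref{thm:Steiner} and~\ref{thm:main}. Fix $d$, and let $\delta=\eps/10$. Compute an $O(1)$-approximate MST in $O(n\log n)$ time~\cite{CK93}, and apply Lemma~\ref{lem:mark} with parameter $\delta$.

In each shell $P_i$, lay a grid whose cells have diameter $2^i\delta$. Keep one marked point from each cell that contains any, and join the other marked points of the cell to it. These edges have total weight $O(\wts(\mst(P)))$. The set $N_i$ of kept points has size $\eps^{-O(d)}$.

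\paragraph{With Steiner points.}
Apply Theorem~\ref{thm:strong} with $c=10$ to each nonempty $N_i$ together with $s$. Every marked point $p$ then has slack at most $4\delta|p|$. By Lemma~\ref{lem:mark}, every $p\in P$ has slack at most $10\delta|p|=\eps|p|$. The total weight is $O(\opt_\eps)$ by Lemma~\ref{lem:shell}.

\paragraph{Without Steiner points.}
For nonempty $N_i$, divide the points of $P$ with norm in $[2^{i-1},2^{i+2}]$ by a grid whose cells have diameter $2^i\eps/|N_i|$. Let $X_i$ consist of $N_i\cup\{s\}$ and one point from each nonempty cell. Then $|X_i|=\eps^{-O(d^2)}$.

Take the trees $T_i$ that Lemma~\ref{lem:shell} produces from an optimal tree. Move each vertex outside $N_i\cup\{s\}$ to the representative of its cell. The weight and each root distance grow by at most $4\cdot2^i\eps$. Hence
\[
\LP(X_i,N_i\cup\{s\},5\eps)=O(\wts(T_i)),
\]
and also $\wts(\mst(N_i\cup\{s\}))\le2\wts(T_i)$. Applying Theorem~\ref{thm:round} in each shell gives root-stretch $1+O(\eps)$ and total weight $O(\opt_\eps)$.

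\paragraph{Running time.}
The shells and grids are built by sorting in $O(n\log n)$ time. There are at most $n$ subproblems, each solved in $\poly(\eps^{-1})$ time. After deleting auxiliary leaves and shortcutting auxiliary vertices of degree two, the $i$th tree has $O(|N_i|)$ edges. So the final shortest-path tree is computed in a graph with $O(n)$ edges, in $O(n\log n)$ time.

\section{Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:LB}]
For some constant $c'>0$, it is NP-hard to approximate the minimum dominating set of an $n$-vertex graph within a factor of $c'\log n$. This follows from the hardness of set cover~\cite{RS97} by the standard reduction.

Given a graph on $n\ge2$ vertices, let $x_v$ be the vertex-edge incidence vector of $v$. Pad it with coordinates private to $v$, so that it has exactly $n$ ones. Let $P$ consist of the origin $s$ and the points $p_v=(n^2,x_v)$, all of which have norm $R=\sqrt{n^4+n}$. The distance $|p_u-p_v|$ is $\sqrt{2n-2}$ if $u$ and $v$ are adjacent, and $\sqrt{2n}$ otherwise. Choose a rational $\eps$ with $\sqrt{2n-2}\le\eps R<\sqrt{2n}$.

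A path from $p_v$ to $s$ ends with an edge of length $R$. If its length is at most $(1+\eps)R$, it has at most one other edge, and that edge joins the points of two adjacent vertices. So in any $(1+\eps)$-ST, the neighbors of $s$ form a dominating set, and the weight is at least $R$ times the size of this set. Conversely, a dominating set of size $m$ gives a $(1+\eps)$-ST of weight at most $mR+n\sqrt{2n}\le2mR$. An $\alpha$-approximation for our problem thus yields a $2\alpha$-approximation for dominating set.
\end{proof}

\end{document}
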